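\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newdefinition{rem}{Remark}
\newdefinition{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}

\title{First integrals of homogeneous potentials of negative degree in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first integrals of every potential $V$ which is real analytic on $\R^n\setminus\{0\}$ and homogeneous of real degree $k<-1$, $k\neq-2$. The integrals polynomial in the momenta are generated by the energy and by the polynomials in the angular momenta which commute with $V$. Every meromorphic integral on a non-zero energy level depends on these. Neither integrability nor a non-resonance condition is assumed. For $k=-1$ we obtain the same result when $|V|$ has a non-degenerate maximum on the sphere, and we find the polynomial integrals of all non-radial potentials in $\R^3$. For $k<-1$, $k\neq -2$, an additional integral forces a rotational symmetry when $n\leq4$, but not when $n=16$.
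\end{abstract}

\begin{keyword}
Homogeneous potential \sep Partial integrability \sep Darboux point \sep Higher variational equations \sep Riemannian foliation
\end{keyword}

\end{frontmatter}

A proof that a potential with $n$ degrees of freedom is not Liouville integrable excludes $n$ commuting first integrals. For $n\geq3$, it does not tell whether the system has any first integral besides the energy. What one would like to have is the list of all first integrals. A direct search \cite{Hi} cannot provide it, because no bound on their degree is known in advance.

For homogeneous potentials, the main obstructions come from the variational equations along straight line orbits \cite{Zi,MR,MRS}. Using these equations at all orders, Combot proved that a meromorphically integrable potential of degree $-1$, real analytic on $\R^2\setminus\{0\}$, is radial \cite{C1}. He then extended this to all negative integer degrees except $-2$ \cite{C2}. In dimension $n$, necessary conditions for one additional integral were given by Yoshida \cite{Yo} and by Maciejewski, Przybylska and Yoshida \cite{MPY1,MPY2}. They are conditions on the eigenvalues of a Hessian matrix, and they come from the first order variational equation. When two normal eigenvalues coincide, or when the Darboux point is multiple, this equation does have a first integral and cannot settle the question.

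Here we find all first integrals in any dimension, whatever the resonances. We consider
$$H=\tfrac12\,p\cdot p-V(q),\qquad V=r^kU(\theta),\qquad q=r\theta,\qquad k\in\R,\quad n\geq2,$$
where $U$ is holomorphic on a connected open set $\mathcal U$ of the complex sphere $\theta\cdot\theta=1$. We take $\log r\in\C$ as a coordinate, so first integrals may be multivalued in $r$. When $V$ is real analytic on $\R^n\setminus\{0\}$, the set $\mathcal U$ is an arbitrarily small neighbourhood of the real sphere. A \emph{polynomial first integral} is then an integral polynomial in $p$ whose coefficients are complex valued analytic functions on $\R^n\setminus\{0\}$.

Let $L_{ij}=q_ip_j-q_jp_i$ be the angular momenta, and put
$$\LL(V)=\{P \hbox{ polynomial in the } L_{ij}\;:\;\{P,V\}=0\}.$$
The elements of $\LL(V)$ commute separately with the kinetic and the potential energy, so they are first integrals for an obvious reason. We prove that there are no others.

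\begin{thm}\label{thm1}
Let $V\neq0$ be real analytic on $\R^n\setminus\{0\}$ and homogeneous of degree $k<-1$, $k\neq-2$. Then the algebra of polynomial first integrals is $\LL(V)[H]$. Every first integral meromorphic on a single complex level $H=E\neq0$ is functionally dependent on elements of $\LL(V)$. The same holds for $k=-1$ if $|V|$ has a non-degenerate local maximum on the unit sphere.
\end{thm}

This comes from a local statement, whose terms are defined in Section \ref{secGen}.

\begin{thm}\label{thm2}
Let $c\in\mathcal U$ be a Darboux point with diagonalizable Hessian matrix and real normal eigenvalues $\lambda_i$. Assume that
$$k<-1,\ k\neq-2 \hbox{ and all }\lambda_i\geq1,\qquad\hbox{or}\qquad k=-1\hbox{ and all }\lambda_i>1.$$
Let $E\neq0$, and let $F$ be a first integral meromorphic on a connected neighbourhood of the homothetic orbit in the level $H=E$. Then $F$ is functionally dependent on elements of $\LL(V)$.
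\end{thm}

Theorem \ref{thm2} fails for every other non-zero degree. For $k=-1$, the Runge--Lenz vector shows that the eigenvalue $1$ has to be excluded. In $\R^3$ we show that this is the only exception among polynomial integrals.

\begin{thm}\label{thm3}
Let $V$ be real analytic on $\R^3\setminus\{0\}$, homogeneous of degree $k\leq-1$, $k\neq-2$, and not radial. If $V$ is invariant under the rotations about an axis, with angular momentum $J$, then the algebra of polynomial first integrals is $\C[H,J]$. Otherwise it is $\C[H]$.
\end{thm}

One might expect that an element of $\LL(V)$ always comes from a symmetry. This depends on the dimension.

\begin{thm}\label{thm4}
Let $V$ be as in Theorem \ref{thm1}, with $n\leq4$. Then $V$ has a non-constant meromorphic first integral on a level $H=E\neq0$ if and only if it is invariant under a non-trivial one-parameter group of rotations. For $n=16$ and every $k$, there is a potential of degree $k$, real analytic outside $0$, which has an additional quadratic first integral and is invariant under no such group.
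\end{thm}

\noindent
Section \ref{secGen} sets up the coordinates and the variational equations.\\
Section \ref{secImp} derives Theorem \ref{thm1} from the local result.\\
Section \ref{secRig} proves Theorem \ref{thm2}. One positivity argument handles all orders, and no Galois group has to be computed.\\
Section \ref{secSym} studies $\LL(V)$ and proves Theorem \ref{thm4}.\\
Section \ref{secCas} completes Theorem \ref{thm3} for $k=-1$, and Section \ref{secOth} discusses the remaining degrees.

\section{Homogeneous potentials near a homothetic orbit}\label{secGen}

\subsection{Darboux points}

\begin{defi}
A \emph{Darboux point} is a point $c\in\mathcal U$ with $dU(c)=0$ and $U(c)\neq0$. Its \emph{normal eigenvalues} $\lambda_1,\dots,\lambda_{n-1}$ are the eigenvalues of $\nabla^2V(c)/(kU(c))$ on $c^\perp$. The \emph{homothetic orbit} of energy $E$ is the curve $\theta=c$, $L_{ij}=0$, $H=E$.
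\end{defi}

This is the normalization of \cite{MR}. For $k=-1$, the eigenvalues used in \cite{C1} are the $-\lambda_i$.

\subsection{Polar coordinates}

Multiplying $V$ by a constant and rescaling $p$, we may assume $U(c)=1/2$. A dilatation then turns any non-zero energy into $E=-1/2$. After a complex rotation, $c=(0,\dots,0,1)$ and the Hessian matrix is diagonal. We write $\theta=(x,\sqrt{1-x\cdot x})$ with $x\in\C^{n-1}$, and call $y$ the momenta conjugate to $x$. Then, for $i,j<n$,
$$L_{ij}=x_iy_j-x_jy_i,\qquad L_{ni}=\sqrt{1-x\cdot x}\;y_i.$$
We put
$$K=-k,\qquad \beta=\frac K2-1,\qquad u=e^\rho=\frac1r,\qquad v=-\dot r .$$
The Hamiltonian becomes $H=\frac12v^2+u^2T-u^KU$, where
$$T=\tfrac12\left(y\cdot y-(x\cdot y)^2\right),\qquad U=\tfrac12\Big(1-\sum\kappa_ix_i^2\Big)+O(x^3),\qquad \kappa_i=\tfrac K2(\lambda_i-1).$$
So the hypothesis of Theorem \ref{thm2} reads $\kappa_i\geq0$ for $K>1$, and $\kappa_i>0$ for $K=1$.

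For a function $f(x,y)$, let $X_f=\partial_yf\cdot\partial_x-\partial_xf\cdot\partial_y$. The Hamiltonian field of $H$, divided by $u^2$, is
\begin{equation}\label{eqX}
X=v\partial_u+(Ku^{K-1}U-2uT)\partial_v+X_T-u^{K-2}X_U .
\end{equation}
The homothetic orbit is
$$\Gamma=\{x=y=0,\ v^2=u^K-1\}.$$
It is a connected branched double cover of the $\rho$-plane. The time reversal $\sigma:(v,y)\mapsto(-v,-y)$ exchanges its sheets and changes $X$ into $-X$.

\subsection{Initial forms}

Inside the energy level, $x,y$ are coordinates transverse to $\Gamma$. As in \cite{Zi}, a holomorphic function $\Phi\neq0$ near $\Gamma$ has an \emph{order} in $(x,y)$ and an \emph{initial form} $\ini\Phi$. The latter is a homogeneous polynomial in $(x,y)$ with coefficients holomorphic on $\Gamma$. Both notions extend to meromorphic functions by taking quotients.

If $\Phi$ has order $j$, then $X\Phi$ has order at least $j$, and its term of degree $j$ is $X_0\ini\Phi$, where
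$$X_0=v\partial_u+\tfrac K2u^{K-1}\partial_v+D-u^{K-2}\Lambda,\qquad D=\sum y_i\partial_{x_i},\qquad \Lambda=\sum\kappa_ix_i\partial_{y_i}.$$
The field $X_0$ is the normal variational equation.

We shall use the classical description of the Killing tensors of flat space \cite{Th}: a function of degree $N$ in $p$ which is killed by $p\cdot\partial_q$ is a polynomial in the $p_i$ and the $L_{ij}$, of degree at most $N$ in $q$. Applied to $D$, it shows that every non-zero homogeneous polynomial in $\ker D$ is the initial form of a polynomial in the $L_{ij}$.

\subsection{Example}

Let $\mathcal B$ be the smallest algebra of functions on the sphere which contains $U$ and is stable under $(f,g)\mapsto\nabla f\cdot\nabla g$. Its \emph{rank} is the largest dimension of the span of the $df$, $f\in\mathcal B$, at a point.

\begin{lem}\label{lemB}
Every $P\in\LL(V)$ commutes with $\mathcal B$. If $\mathcal B$ has rank $n-1$, then $\LL(V)=\C$.
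\end{lem}

\begin{proof}
The polynomial $P$ commutes with $T$ and $U$, and $\nabla f\cdot\nabla g=\{\{T,f\},g\}$. This gives the first claim. If the rank is $n-1$, then $P$ is independent of $y$ on an open set, so it is constant.
\end{proof}

Take $V=r^{k-4}\sum q_i^4$. A Darboux point with $j$ non-zero coordinates has the normal eigenvalues $1-4/k$ and $1+8/k$, with multiplicities $n-j$ and $j-1$. For $n\geq4$ one of them is always repeated, so $X_0$ has a first integral at every Darboux point. However, the functions $W_j=\sum\theta_i^{2j}$ satisfy
$$\nabla W_2\cdot\nabla W_j=8j(W_{j+1}-W_2W_j),$$
so $\mathcal B$ has rank $n-1$. By Theorem \ref{thm1}, $V$ has no additional first integral for any $k\leq-1$, $k\neq-2$.

\section{Theorem \ref{thm2} implies Theorem \ref{thm1}}\label{secImp}

We shall prove Theorem \ref{thm2} in the following more precise form.

\begin{prop}\label{prop1}
Under the hypotheses of Theorem \ref{thm2}, $F$ is near $\Gamma$ a function $\Phi(x,y)$ of $x,y$ alone, and $X_T\Phi=X_U\Phi=0$.
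\end{prop}

The next lemma turns this into the statement of Theorem \ref{thm2}.

\begin{lem}\label{lemL}
A meromorphic germ $\Phi(x,y)$ with $X_T\Phi=X_U\Phi=0$ is functionally dependent on elements of $\LL(V)$. If $\Phi$ is holomorphic in $x$ and polynomial in $y$, then $\Phi\in\LL(V)$.
\end{lem}

\begin{proof}
Expand $\Phi(x,ty)=\sum_jt^j\Phi_j(x,y)$. Each $\Phi_j$ is rational and homogeneous of degree $j$ in $y$. It is killed by $X_T$ and $X_U$, because these fields are homogeneous in $y$.

View $\Phi_j$ as a function of $(q,p)$. It is killed by $q\cdot\partial_p$. It is also killed by $p\cdot\partial_q$, since $p\cdot p=v^2+2u^2T$. For $q,q'$ in a small ball around $c$, we get
$$\Phi_j(q,q')=\Phi_j(q,q'-q)=\Phi_j(q',q'-q)=(-1)^j\Phi_j(q',q).$$
Thus $\Phi_j$ is rational in each of its two arguments separately, and so it is rational \cite[Ch.~IX]{BM}.

Write $\Phi_j=P/R$ with coprime polynomials. The function $\Phi_j$ is invariant under $SL_2(\C)$ acting on the pair $(q,p)$. This group is connected and has no non-trivial character, so $P$ and $R$ are invariant. They are therefore polynomials in the $L_{ij}$ \cite{We}. For generic $q$ they remain coprime as polynomials in $p$. The derivation $\nabla V\cdot\partial_p$ kills $P/R$ and lowers the degree in $p$, so it kills $P$ and $R$. Hence $P,R\in\LL(V)$.

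If $P_1,\dots,P_a$ is a transcendence basis of $\LL(V)$, then $dP_1\wedge\dots\wedge dP_a\wedge d\Phi_j=0$ for all $j$. Summing the series gives the same for $\Phi$. If $\Phi$ is polynomial in $y$, the series is finite and each $R$ is independent of $p$, hence constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Following \cite{C1}, we choose for $c$ a maximum of $|U|$ on the real sphere; if $k=-1$ we choose the given non-degenerate local maximum. It is a Darboux point satisfying the hypotheses of Theorem \ref{thm2}. This proves the claim on meromorphic integrals.

The part of highest degree in $p$ of a polynomial first integral is killed by $p\cdot\partial_q$. So the integrals of degree at most $N$ form a finite dimensional space. This space is stable under $(q,p)\mapsto(tq,t^{k/2}p)$, $t>0$. The coefficients of such an integral $F$ are thus finite sums of terms $r^\alpha(\log r)^la(\theta)$, and $F$ is holomorphic near all homothetic orbits through $c$.

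Dividing repeatedly by $H$, we write $F=\sum_iH^i(P_i+vR_i)$, where $P_i,R_i$ are holomorphic in $(\rho,x)$ and polynomial in $y$. For each $E\neq0$, Proposition \ref{prop1} and Lemma \ref{lemL} give
$$\sum_iE^iR_i=0,\qquad \sum_iE^iP_i\in\LL(V).$$
Varying $E$, we obtain $R_i=0$ and $P_i\in\LL(V)$.
\end{proof}

\section{Rigidity of higher variational equations}\label{secRig}

We now prove Proposition \ref{prop1}, along these lines.
\begin{itemize}
\item If $F$ is independent of the point of $\Gamma$ up to some order, its next term gives a solution of
\begin{equation}\label{eqG}
X_0G=a+u^{K-2}b,\qquad a,b\in\C[x,y].
\end{equation}
\item The coefficients of $G$ are finite sums of powers of $u$ and $\log u$, possibly multiplied by $v$. The behaviour at $r=\infty$ bounds the exponents from below.
\item At the collision $r=0$, the leading exponent is an eigenvalue of a diagonal operator plus a skew-adjoint one. This bounds it from above.
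\item The two bounds leave only constant coefficients.
\end{itemize}

Fix an integer $j\geq0$. Let $\PP$ be the space of homogeneous polynomials of degree $j$ in $(x,y)$. Let $\PP_d$ be the subspace of those of degree $d$ in $y$, with $\PP_d=0$ for $d\notin[0,j]$. The operator $D$ raises $d$ by one, and $\Lambda$ lowers it by one. By a \emph{solution} of \eqref{eqG} we mean a holomorphic map $G:\Gamma\to\PP$ satisfying \eqref{eqG} for some $a,b\in\PP$.

\subsection{The exponents at infinity}

The even and odd parts of a solution under $\sigma$ are solutions, and they have $a=0$ if $G$ has. So assume $\sigma^*G=(-1)^\epsilon G$. Put $e_d=0$ if $d\equiv\epsilon \bmod 2$, and $e_d=1$ otherwise. The component of $G$ in $\PP_d$ is then
$$G_d=v^{e_d}f_d(\rho),\qquad f_d \hbox{ entire.}$$

\begin{lem}\label{lemE}
Let $K\geq1$. Each $f_d$ is a finite sum of terms $\rho^le^{\alpha\rho}$ with coefficients in $\PP_d$. If $K>1$, every non-constant term has $\re\alpha>0$. If $K=1$, every $\alpha$ is a non-negative integer.
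\end{lem}

\begin{proof}
Away from $v=0$, equation \eqref{eqG} is the linear system
\begin{equation}\label{eqrho}
\partial_\rho G=\frac uv\left(-DG+u^{K-2}\Lambda G+a+u^{K-2}b\right).
\end{equation}
Its coefficients are bounded for $\re\rho\leq-1$. For $\re\rho\geq1$, the system satisfied by the $u^{d\beta}G_d$ has a bounded matrix, because $u^{1+\beta}/v=u^{K/2}/v$ is bounded. Its inhomogeneous term has exponential growth. Hence every solution grows at most exponentially on horizontal strips.

The solutions, for all $a,b$ together, form a finite dimensional space. Put $\tau=2i\pi/K$. The map $(\rho,v,x,y)\mapsto(\rho+\tau,v,x,e^{-\tau}y)$ preserves $\Gamma$ and multiplies $X_0$ and $u^{K-2}$ by constants, so it acts on this space. The translates of $f_d$ by multiples of $\tau$ therefore span a finite dimensional space.

By Jordan decomposition of the translation, $f_d$ is a finite sum of terms $\rho^le^{\alpha\rho}h(e^{K\rho})$, with $h$ holomorphic on $\C^*$. Moreover, each $e^{\alpha\rho}h(e^{K\rho})$ is a combination of finitely many translates of $f_d$ with coefficients polynomial in $\rho$. The growth bound shows that each $h$ is a Laurent polynomial. This proves the first claim.

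Now let $\rho\to-\infty$ along the real axis. If $K>1$, the coefficients of \eqref{eqrho} are $O(e^{\eta\rho})$ with $\eta=\min(1,K-1)>0$. So $f_d$ is a constant plus $O(e^{\eta\rho})$, which gives the second claim. If $K=1$, add the constant $1$ to the unknowns. The system then has a simple pole at $u=0$ with nilpotent residue, since $\Lambda$ is nilpotent. Its solutions are polynomials in $\rho$ with coefficients holomorphic at $u=0$.
\end{proof}

\subsection{The exponents at the collision}

The Hermitian product below is that of Fischer \cite{Fi}, familiar from the theory of normal forms \cite{El}.

\begin{lem}\label{lemP}
Let $w\in\C$ and $\gamma_d\in\PP_d$. Assume that $S=\{d:\gamma_d\neq0\}$ is not empty, and that
\begin{equation}\label{eqgam}
(w-d\beta)\gamma_d+D\gamma_{d-1}-\Lambda\gamma_{d+1}=0\qquad\hbox{for all }d\in S.
\end{equation}
\begin{itemize}
\item[(i)] If all $\kappa_i>0$, there is a Hermitian product on $\PP$ for which the $\PP_d$ are orthogonal and $\Lambda=D^*$. For this product, $\sum_d(\re w-d\beta)\|\gamma_d\|^2=0$.
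\item[(ii)] If all $\kappa_i\geq0$, then $\re w\leq d\beta$ for some $d\in S$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Declare the monomials orthogonal, with $\|x^\mu y^\nu\|^2=\mu!\,\nu!\,\kappa^\nu$. The adjoints of multiplication by $x_i$ and by $y_i$ are $\partial_{x_i}$ and $\kappa_i\partial_{y_i}$. So $D^*=\Lambda$, and $D-\Lambda$ is skew-adjoint. Take the product of \eqref{eqgam} with $\gamma_d$, sum over $d$, and take the real part.

(ii) Let $\Delta$ act on $\PP_d$ as multiplication by $d\beta$, and let $\pi$ be the projection onto $\bigoplus_{d\in S}\PP_d$. Equation \eqref{eqgam} says that $w$ is an eigenvalue of $\pi(\Delta-D+\Lambda)$ on this subspace. When all $\kappa_i>0$, the computation of (i) shows that every eigenvalue has real part at most $\max_{d\in S}d\beta$. Eigenvalues depend continuously on the $\kappa_i$, so the bound persists for $\kappa_i\geq0$.
\end{proof}

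\subsection{All solutions are constant}

\begin{lem}\label{lemR}
Let $G$ be a solution of \eqref{eqG}. Assume either that $K>1$ and all $\kappa_i\geq0$, or that $K=1$, all $\kappa_i>0$ and $a=0$. Then $G$ is constant on $\Gamma$.
\end{lem}

\begin{proof}
We may assume $\sigma^*G=(-1)^\epsilon G$. Put $g_d=u^{d\beta+e_dK/2}f_d$. On $\Gamma$ we have
$$X_0f=v\,\partial_uf,\qquad X_0(vf)=(u^K-1)\partial_uf+\tfrac K2u^{K-1}f$$
for a scalar function $f(\rho)$. The component of \eqref{eqG} in $\PP_d$ therefore becomes
\begin{equation}\label{eqg}
\begin{split}
(\partial_\rho-d\beta)g_d&+Dg_{d-1}-\Lambda g_{d+1}\\
&=e_d\left[u^{-K}\left(\partial_\rho-d\beta-\tfrac K2\right)g_d+u^{(d-1)\beta}a_d+u^{(d+1)\beta}b_d\right].
\end{split}
\end{equation}
For $e_d=0$ we used that the left side of this component of \eqref{eqG} is odd in $v$, while the right side is even.

If $G\neq0$, we define its \emph{leading term} as follows. Among all terms $\rho^le^{w\rho}$ occurring in the $g_d$, choose $w$ with largest real part, and then the largest $l$ for this $w$. Let $\gamma_d$ be the coefficient of $\rho^le^{w\rho}$ in $g_d$, and let $S=\{d:\gamma_d\neq0\}$. The term with $u^{-K}$ in \eqref{eqg} does not contribute to the exponent $w$. By Lemma \ref{lemE},
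\begin{equation}\label{eqlow}
\re w\geq d\beta+e_dK/2\qquad\hbox{for all }d\in S.
\end{equation}

\emph{The case $K>1$.} Every constant element of $\PP$ is a solution of \eqref{eqG}. So we may subtract from $G$ the constant terms of the $f_d$ with $e_d=0$. Suppose that the remainder is not zero, and take its leading term. By Lemma \ref{lemE}, we now have $\re w>d\beta$ for all $d\in S$.

The assumption $K>1$ means exactly that $K/2>|\beta|$. So for $d\in S$ with $e_d=1$, inequality \eqref{eqlow} gives $\re w>(d\pm1)\beta$, and $a_d,b_d$ do not contribute to the exponent $w$ either. Thus \eqref{eqgam} holds. This contradicts Lemma \ref{lemP}(ii).

\emph{The case $K=1$.} Here $\beta=-1/2$ and $w$ is real. Since $a=0$ and $w>(d+1)\beta$ for $d\in S$, equation \eqref{eqgam} holds again. Lemma \ref{lemP}(i) and \eqref{eqlow} force $S=\{m\}$, with $e_m=0$ and $w=m\beta$. Equation \eqref{eqg} for $d=m+1$ then gives $D\gamma_m=0$.

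Suppose $l\geq1$. Equation \eqref{eqg} for $d=m-1$ gives $\Lambda\gamma_m=0$. For $d=m$, the coefficient of $\rho^{l-1}e^{w\rho}$ gives $l\gamma_m\in\operatorname{im}D+\operatorname{im}\Lambda$. But $\gamma_m$ is orthogonal to both images, so $\gamma_m=0$, which is absurd.

Hence $l=0$, and the leading term is the constant term $\gamma_m$ of $G_m$. As $D\gamma_m=0$, the difference $G-\gamma_m$ is again a solution with $a=0$. It has fewer terms, and we conclude by induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

\begin{proof}
We first control the poles of $F$. In a flow box around a point of $\Gamma$, write $F=A/B$, where $A,B$ are coprime holomorphic first integrals. Two choices of $B$ differ by a unit which is a first integral. So $B_0=\ini B$ is locally defined up to a constant factor, and $X_0B_0=0$.

Over a small disc of the $\rho$-plane, choose $B_0$ on each component of $\Gamma$ and put $Q=B_0\,\sigma^*B_0$. The quotient of two such functions $Q$ is locally constant and $\sigma$-invariant, so it is a locally constant function of $\rho$. The $\rho$-plane is simply connected. After multiplication by constants, the local functions $Q$ therefore glue to a global solution of $X_0Q=0$. By Lemma \ref{lemR}, $Q\in\C[x,y]$. As $K\neq2$, the functions $1$ and $u^{K-2}$ are linearly independent, and so $DQ=\Lambda Q=0$.

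For a homogeneous $G\in\C[x,y]$, we put $\tilde G=G$ if $K>1$. If $K=1$ and $DG=0$, we let $\tilde G$ be a polynomial in the $L_{ij}$ with initial form $G$; it satisfies $X_T\tilde G=0$.

Consider the germs $P=P_1/\tilde Q^{\,i}$, where $P_1(x,y)$ is holomorphic, with the additional condition $X_TP=0$ if $K=1$. The germ $P=0$ is one of them. We claim that if $F-P\neq0$ has order $j$, then $P$ can be changed so as to increase this order.

By \eqref{eqX},
$$X(F-P)=-X_TP+u^{K-2}X_UP .$$
The left side has order at least $j$. By the independence of $1$ and $u^{K-2}$, so have $X_TP$ and $X_UP$. Put $G=Q^{i+1}\ini(F-P)$. Locally $F-P$ has the denominator $B\tilde Q^{\,i}$, so $G$ is a homogeneous polynomial with coefficients holomorphic on $\Gamma$.

Taking the terms of degree $j$ above and multiplying by $Q^{i+1}$, we obtain $X_0G=a+u^{K-2}b$ with $a,b\in\C(x,y)$. The left side is polynomial in $(x,y)$ for every $u$, so $a$ and $b$ are polynomials. If $K=1$, then $a=0$. Lemma \ref{lemR} shows that $G\in\C[x,y]$, and then $DG=a$. The germ $P+\tilde G/\tilde Q^{\,i+1}$ proves the claim.

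Near a point of $\Gamma$ with $v\neq0$, we use $(\rho,x,y)$ as coordinates on the energy level. The function $\partial_\rho F=\partial_\rho(F-P)$ has arbitrarily large order, so it vanishes. Thus $F=\Phi(x,y)$ there, and along all of $\Gamma$ by analytic continuation. Finally, $XF=0$ reads $X_T\Phi=u^{K-2}X_U\Phi$, so both sides vanish.
\end{proof}

\begin{rem}
Suppose that there are $n-1$ independent commuting integrals on the energy level. By Proposition \ref{prop1}, they are functions of the $2n-2$ variables $(x,y)$ which commute with $T$ and $U$. So $T$ and $U$ depend on them, $\{T,U\}=0$, and $V$ is radial. For $n=2$ and integer $k\leq-3$, this recovers \cite[Theorem 2]{C2}.
\end{rem}

\section{First integrals and symmetries}\label{secSym}

Let $V$ be real analytic on $\R^n\setminus\{0\}$ and not radial, and assume $\LL(V)\neq\C$. By Lemma \ref{lemB}, the rank of $\mathcal B$ lies between $1$ and $n-2$. On the dense open set where this rank is attained, the common level sets of $\mathcal B$ form a foliation. It is Riemannian, because the products $\nabla f\cdot\nabla g$ are constant on its leaves. So under the hypotheses of Theorem \ref{thm1}, an additional integral forces $U$ to be constant along a Riemannian foliation with leaves of positive dimension.

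\subsection{Small dimensions}

\begin{proof}[Proof of Theorem \ref{thm4} for $n\leq4$]
A one-parameter group of rotations gives a linear integral. For the converse, we may assume that $U$ is not constant. By Theorem \ref{thm1}, $\LL(V)$ contains a non-constant $P$, which we may take real and homogeneous of degree $N$. The rank of $\mathcal B$ is $n-2$, or else $n=4$ and the rank is $1$.

Suppose that the rank is $n-2$. On each cotangent space, $P$ is invariant under translation by the $df$, $f\in\mathcal B$. So on some open set $P=\pm(\zeta\cdot y)^N$, for a real vector field $\zeta$. The function $\zeta\cdot y$ commutes with $T$ and $U$. Hence $\zeta$ is a Killing field preserving $U$. It extends to an infinitesimal rotation, which preserves $U$ everywhere by analyticity.

Suppose that $n=4$ and that the rank is $1$. Near a regular point of $U$, the norm $|\nabla U|$ is a function of $U$, so the level surfaces are parallel. Let $\Sigma$ be a small connected piece of one of them, and let $\gamma_z$, $z\in\Sigma$, be its normal geodesics. Then
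$$\nabla U(\gamma_z(t))=\varphi(t)\gamma_z'(t),$$
with $\varphi\not\equiv0$ independent of $z$. By analyticity this holds for all real $t$. Differentiating in $z$ gives $\nabla^2U\,Y=\varphi Y'$ for the Jacobi fields $Y$ of this family. So $\varphi$ vanishes at every focal distance of $\Sigma$. Its zeros are isolated, hence $\Sigma$ has constant principal curvatures. Such a surface in $S^3$ is a piece of a sphere or of a product of two circles. A non-zero infinitesimal rotation is tangent to it and to its parallel surfaces, and thus preserves $U$.
\end{proof}

For $n=3$, this proof shows that every real homogeneous element of $\LL(V)$ of degree $N\geq1$ is a multiple of $J^N$; the axis is unique because $V$ is not radial. With Theorem \ref{thm1}, this proves Theorem \ref{thm3} for $k<-1$.

\subsection{An integral without symmetry}

We use the octonionic Hopf fibration $S^{15}\to S^8$, whose fibres are known not to be the orbits of a group of isometries (see \cite{Ra}).

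\begin{proof}[Proof of Theorem \ref{thm4} for $n=16$]
There are real symmetric $16\times16$ matrices $A_0,\dots,A_8$ with $A_iA_j+A_jA_i=2\delta_{ij}$, and they generate the full matrix algebra. Put $\phi_i=A_iq\cdot q$ and
$$P=|q|^2|p|^2-(q\cdot p)^2+\sum_i\left(\phi_i\,(A_ip\cdot p)-(A_iq\cdot p)^2\right)+\sum_{i<j}(A_iq\cdot A_jp)^2 .$$
This is a quadratic form in the $L_{ij}$. It is not zero, since $P\geq2$ when $q,p$ are orthonormal and fixed by $A_0$.

Apply $A_0q\cdot\partial_p$ to the three groups of terms. We have $A_iq\cdot A_0q=\delta_{i0}|q|^2$, and a product of three distinct $A_i$ is skew-symmetric. We obtain respectively $\alpha$, $\alpha'-\alpha$ and $-\alpha'$, where
$$\alpha=2|q|^2(A_0q\cdot p)-2\phi_0\,(q\cdot p),\qquad \alpha'=2\sum_{j\geq1}\phi_j\,(A_0q\cdot A_jp).$$
So $P$ commutes with $\phi_0$, and by symmetry with every $\phi_i$.

Let $W_j=\sum_i(i+1)^j\phi_i^2$ and $V=r^{k-4}W_1$. Then $P\in\LL(V)$. From $\nabla\phi_i\cdot\nabla\phi_j=4r^2\delta_{ij}$ we get $\nabla W_1\cdot\nabla W_j=16r^2W_{j+1}$. A connected group of rotations preserving $V$ thus preserves all $W_j$, hence all $\phi_i^2$, hence all $\phi_i$. It commutes with the $A_i$, so it is trivial.
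\end{proof}

\section{Case of the degree $-1$}\label{secCas}

Let $k=-1$ and $n=3$, and assume that $U$ is not constant. The maxima of $|U|$ may be degenerate, and then Lemma \ref{lemR} fails. We proceed as follows.
\begin{itemize}
\item Lemma \ref{lemP} still bounds the degree in $p$ of the leading part of an integral by twice its degree in $q$.
\item Its behaviour at infinity then leaves only two possible forms for this leading part.
\item We exclude both by integrating along straight lines, as in Poincar\'e's perturbation method.
\end{itemize}

Let $\cA$ be $\R[H,J]$ if $V$ has an axis of symmetry, and $\R[H]$ otherwise. Suppose that some real polynomial first integral is not in $\cA$, and let $N\geq1$ be the least degree in $p$ of such an integral $F$. The even and odd parts of an integral are integrals. So we may write $F=F_0+F_1+\cdots$, with $F_i$ homogeneous of degree $N-2i$ in $p$. By minimality, $H$ does not divide $F$, and $F_0$ is not the leading part of an element of $\cA$.

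The field $Z=q\cdot\partial_q-\frac12p\cdot\partial_p$ acts on the finite dimensional space of integrals of degree at most $N$ with the parity of $N$. It is diagonalizable on $\cA$ and on leading parts, hence also on the quotient of this space by its intersection with $\cA$. So we may choose $F$ in a generalized eigenspace, in such a way that $F_0$ is homogeneous of some degree $m$ in $q$ and
$$F'=(Z-\mu)F\in\cA,\qquad ZF'=\mu F',\qquad \deg_pF'\leq N-2,\qquad \mu=m-N/2 .$$

\subsection{The leading part}

\begin{lem}\label{lemN}
We have $N\leq2m$.
\end{lem}

\begin{proof}
Use the coordinates of Section \ref{secGen} at a maximum of $|U|$, but on the level $H=0$, along the orbit $x=y=0$, $v=u^{1/2}$. For fixed $q$ this level is an irreducible quadric, and $H$ does not divide $F$. So $F$ does not vanish identically near the orbit. Hence $F$ or $F'$ restricts to a non-zero first integral which is an eigenfunction of $Z=-\partial_\rho+\frac12y\cdot\partial_y$, with eigenvalue $\mu$.

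Its initial form is $\sum_du^{w-d\beta}\gamma_d$, with $w=-\mu$ and $\beta=-1/2$. It is killed by $u^\beta\partial_\rho+D-u^{2\beta}\Lambda$, which gives \eqref{eqgam}. By Lemma \ref{lemP}(ii), $w\leq0$. So $\mu\geq0$.
\end{proof}

\begin{lem}\label{lemF}
The function $F_1$ is homogeneous of degree $m-1$ in $q$, and
$$F_0=g(p)\,(q\cdot\zeta(p))^m .$$
Here $g$ and $\zeta$ are real homogeneous polynomials, the three components of $\zeta$ are coprime, and $\zeta(p)\cdot p=\zeta(p)\cdot\nabla V(p)=0$.
\end{lem}

\begin{proof}
The first two equations for $F$ are
\begin{equation}\label{eqF}
p\cdot\partial_qF_0=0,\qquad p\cdot\partial_qF_1+\nabla V\cdot\partial_pF_0=0 .
\end{equation}
The part of $F'$ of degree $N-2$ is $F_0'=a|p|^{N-m-1}J^{m-1}$, where $a$ is a constant, equal to zero if $\cA$ has no such term. Since $(Z-\mu)F_1=F_0'$, the function $F_1-F_0'\log r$ is homogeneous of degree $m-1$ in $q$.

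Take $|p|=1$ and let $t\to+\infty$ on the line $q+tp$. There $F_1$ is $F_0'\log t$ plus a Laurent series in $1/t$. We also have $\nabla V(q+tp)=t^{-2}\nabla V(p)+O(t^{-3})$, and the first equation of \eqref{eqF} gives
$$\partial_pF_0(q+tp,p)=\partial_pF_0(q,p)-t\,\partial_qF_0(q,p).$$
So the coefficient of $1/t$ in the second equation gives
\begin{equation}\label{eqres}
\nabla V(p)\cdot\partial_qF_0=aJ^{m-1}.
\end{equation}

Suppose $a\neq0$. If $m\geq2$, then for generic $p$ the kernel of the linear form $J(\cdot,p)$ is spanned by $p$ and $\nabla V(p)$. Equations \eqref{eqF} and \eqref{eqres} then show that $J^{m-1}$ divides $F_0$ for generic $p$, hence in $\R[q,p]$, as $J$ is irreducible. For every $m\geq1$, the polynomial $R=F_0/J^{m-1}$ therefore satisfies $p\cdot\partial_qR=0$ and $\nabla V(p)\cdot\partial_qR=a$ on $|p|=1$. This is impossible at a critical point $p$ of $U$, where $\nabla V(p)$ is parallel to $p$.

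So $a=0$. For generic $p$, the form $F_0(\cdot,p)$ is now invariant under translation in the two directions $p$ and $\nabla V(p)$. It is thus a multiple of the $m$-th power of a linear form, whose coefficients can be taken rational in $p$. Gauss' lemma gives the factorization.
\end{proof}

By Lemma \ref{lemN}, either $\deg\zeta=1$, or $\deg\zeta=2$ and $g$ is constant. For real independent $q,p$, the function $\nabla V\cdot\partial_pF_0$ is $O(t^{-2})$ at both ends of the line $q+tp$. The limits of $F_1$ at these ends are the constant terms of its Laurent series. By \eqref{eqF}, for fixed $p$,
\begin{equation}\label{eqray}
\int_\R(\nabla V\cdot\partial_pF_0)(q+tp,p)\,dt\quad\hbox{is a homogeneous polynomial of degree $m-1$ in $q$.}
\end{equation}
We shall also use that a continuous function on $S^2$ with zero integral over every half great circle is zero. Indeed, sliding the half circle shows that the function is even, and Funk's theorem \cite{Fu} applies.

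\subsection{The case $\deg\zeta=1$}

Here $\zeta$ is an infinitesimal rotation preserving $V$, so we may write $F_0=gJ^m$. Put
$$\Xi(q,p)=\int_\R\nabla V(q+tp)\,dt .$$
This function is analytic for independent $q,p$. The integral in \eqref{eqray} equals $J^m\,\nabla g(p)\cdot\Xi$. For $p$ off the axis, it is a polynomial of degree $m-1$ which vanishes to order $m$ on the plane $J=0$. So $\nabla g(p)\cdot\Xi=0$.

Suppose that $\xi=\nabla g(p)$ is not parallel to $p$, for $p$ in some open set. The matrix $\partial_q\Xi$ is symmetric, so $\xi\cdot\partial_q\Xi=0$. Also $\Xi(q+s\xi,p)\to0$ as $s\to\infty$, because $\Xi$ is homogeneous of degree $-1$ in $q$ modulo $p$. Hence $\Xi$ vanishes on an open set, and so everywhere. For orthonormal $q,p$, however, $\Xi$ is the integral of $\nabla V$ over the half great circle from $-p$ to $p$ through $q$. We get $\nabla V=0$, which is absurd.

So $g$ is a multiple of a power of $p\cdot p$, and $F_0$ is the leading part of an element of $\cA$. This is a contradiction.

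\subsection{The case $\deg\zeta=2$}

The restriction of $\zeta$ to $S^2$ is a tangent vector field with finitely many zeros, and $U$ is a first integral of it. Let $B$ be its covariant derivative. Consider the $1$-form
$$\omega_q(p)=\nabla V(q)\cdot\partial_p\big(q\cdot\zeta(p)\big).$$
It is invariant under dilatations. Polarizing the identity $p\cdot\zeta(p)=0$ gives $\omega_q(q)=-\nabla V(q)\cdot\zeta(q)=0$, so $\omega$ comes from $S^2$. On $S^2$ we have $\nabla V=\nabla U-Uq$, and the same polarization shows that $\omega$ is dual to the field $U\zeta-(B+B^{\mathsf T})\nabla U$.

By \eqref{eqray}, the product of $(q\cdot\zeta(p))^{m-1}$ with the integral of $\omega$ along $q+\R p$ is a polynomial of degree $m-1$ in $q$. This integral is continuous across the plane $q\cdot\zeta(p)=0$, so it is independent of $q$. In other words, $\omega$ has the same integral over all half great circles from $-p$ to $p$.

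Let $\chi$ be the density of $d\omega$. Stokes' formula on thin lunes gives, for all orthonormal $p,q$,
$$\int_0^\pi\chi(p\cos\psi+q\sin\psi)\sin\psi\,d\psi=0 .$$
Rotating $(p,q)$ in its plane and differentiating, we get the same identity with $\cos\psi$ in place of the last factor. So for every linear form $\ell$, the function $\ell\chi$ has zero integral over all half great circles. Hence $\chi=0$, and there is a function $h$ on $S^2$ with
\begin{equation}\label{eqh}
\nabla h=U\zeta-(B+B^{\mathsf T})\nabla U .
\end{equation}

Let $U_0$ be a value of $U$ of largest modulus. The compact set $C=\{U=U_0\}$ is invariant under the flow of $\zeta$. On it $\nabla U=0$, so $\zeta\cdot\nabla(h/U_0)=|\zeta|^2$. Let $c$ be a maximum of $h/U_0$ on $C$. Then $\zeta(c)=0$. Moreover, \emph{no non-constant orbit of $\zeta$ tends to $c$ in negative time}: it would lie in $C$ and carry larger values of $h/U_0$.

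We claim that $B$ is symmetric at $c$. Choose an orthonormal basis in which $\nabla^2U(c)=-U_0\operatorname{diag}(\nu_1,\nu_2)$, with $\nu_i\geq0$. The symmetry of the derivative of \eqref{eqh}, and the quadratic part of $\zeta\cdot\nabla U=0$, give
$$B_{12}-B_{21}=(\nu_1-\nu_2)(B_{12}+B_{21}),\qquad \nu_1B_{12}+\nu_2B_{21}=0 .$$
If $\nu_1=\nu_2=0$, the claim is the first equation. Otherwise $(B_{12},B_{21})=s(\nu_2,-\nu_1)$ with $s\left(\nu_1+\nu_2+(\nu_1-\nu_2)^2\right)=0$, so $s=0$.

Next, $B\neq0$ at $c$. Indeed, take $c=(0,0,1)$. The differential of $\zeta:\R^3\to\R^3$ at $c$ kills $c$ and has its image in $c^\perp$. If $B=0$, this differential vanishes, and the quadratic map $\zeta$ depends only on $p_1,p_2$. Then $p\cdot\zeta=0$ makes $\zeta$ the product of $(-p_2,p_1,0)$ by a linear form, contrary to coprimality.

A positive eigenvalue of $B$ would give an orbit tending to $c$ in negative time. So one eigenvalue is negative and the other is at most $0$. If it is $0$, then $c$ is an isolated zero on a centre curve, and by the same remark it attracts both halves of this curve. In either case $c$ is asymptotically stable \cite{Ca}. The first integral $U$ is then constant near $c$, hence everywhere. This contradiction ends the proof of Theorem \ref{thm3}. \qed

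\section{The other degrees}\label{secOth}

For $k=-2$, the function $T-U$ is always a first integral. For $k>-1$, consider the planar potentials
$$V=\frac{(r+q_1)^{k+1}+a(r-q_1)^{k+1}}{r}.$$
They separate in parabolic coordinates \cite{Hi}, so they have an additional quadratic integral. For $-1<k<0$ and $a=0$, the Darboux point $(1,0)$ has $\lambda=(k-1)/(2k)>1$. For $k>0$ and $a=1$, the Darboux point $(0,1)$ has $\lambda=k+2>1$. In both cases $\LL(V)=\C$ by Lemma \ref{lemB}. So the range of degrees in Theorem \ref{thm2} cannot be enlarged.

\section{Conclusion}

For homogeneous potentials of degree $k<-1$, $k\neq-2$, which are real analytic outside the origin, the search for first integrals reduces to the linear equation $\{P,V\}=0$ on polynomials in the angular momenta. Potentials with further singularities are covered as soon as they have one Darboux point as in Theorem \ref{thm2}. Our argument relies on the sign of the $\kappa_i$, so it says nothing about the eigenvalues $5,9,14,\dots$ in the conjecture of \cite{C1}.

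Two questions are left open. The first concerns $k=-1$ and $n\geq4$, when all local maxima of $|U|$ are degenerate. We expect, but have not proved, that the Kepler potential is still the only one with a polynomial integral outside $\LL(V)[H]$. The second is to find the least dimension in which $\LL(V)\neq\C$ can occur without a rotational symmetry. By Section \ref{secSym}, it lies between $5$ and $16$.

\end{document}
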